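\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tTL}{\widetilde{\mathrm{TL}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

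\begin{document}

\title{A Complete Diagrammatic Presentation for Small Quantum $\fsl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give generators, defining relations and explicit bases for the monoidal category generated by the fundamental representation of small quantum $\fsl_2$. The presentation adds two generators to the Temperley--Lieb category. It holds at roots of unity of both parities, over arbitrary commutative rings, and for the Frobenius kernels of $\mathrm{SL}_2$. It answers a question of Blanchet, De Renzi and Murakami, proves conjectures of Moore and of Gainutdinov, Saleur and Tipunin, and yields a finite presentation of the centralizer algebras.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find all the relations between intertwiners of tensor powers of the fundamental representation $X$ of the small quantum group $\bar U$ of $\fsl_2$, a finite-dimensional Hopf algebra attached by Lusztig to a root of unity $q$ \cite{L90}. For the divided power quantum group the answer is classical: the intertwiners form the Temperley--Lieb category $\TL$ with loop value $-q-q^{-1}$. Restriction to $\bar U$ creates new intertwiners, and the problem is to decide what must be added to $\TL$.

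When $q$ has odd order $r$, Blanchet, De Renzi and Murakami add four generators and several families of relations. They obtain a category $\tTL$ and a full monoidal functor $F_{\tTL}$ from $\tTL$ to $\bar U$-modules \cite[Theorem~1.1]{BDM}. They also list further relations lying in the kernel of this functor. They ask whether these generate the kernel, and they expect that more will be needed.

When $q$ has even order $2N$, the algebra $\bar U$ is known as the restricted quantum group. Gainutdinov, Saleur and Tipunin \cite{GST} found new intertwiners on $2N-1$ strands, and conjectured that, together with the Temperley--Lieb algebra, their translates generate $\End_{\bar U}(X^{\otimes m})$. They proved this for $N=2$, and asked for defining relations, which they did not have even in that case. Moore proved a list of planar relations between these intertwiners and conjectured that it is complete \cite[Conjecture~1.1]{M18}. To our knowledge, all of these questions have remained open.

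We treat both parities at once. Let $R$ be a non-zero commutative ring, and let $q \in R^\times$, $N \geqs 2$ and $d \in \{1,2\}$ satisfy
\begin{equation}\label{E:setting}
 q^{dN} = 1, \qquad \qbin{N}{j} = 0 \quad \text{for } 0 < j < N,
\end{equation}
where the brackets denote quantum binomial coefficients. Let $\cC$ be the category of linear maps between the modules $X^{\otimes m}$ that commute with the divided powers $E^{(i)}$, $F^{(i)}$ for $0<i<N$ and preserve weights modulo $dN$. For $R = \C$ and $q$ of order $r \geqs 3$, this is the full subcategory of $\bar U$-modules on the tensor powers of $X$, with $(N,d) = (r,1)$ if $r$ is odd and $(N,d) = (r/2,2)$ if $r$ is even. The same values are allowed over the cyclotomic integers. For a field of characteristic $p$, $q=1$ and $(N,d) = (p^s,1)$, we get the $s$th Frobenius kernel of $\mathrm{SL}_2$.

In Definition~\ref{D:extended} we construct a category $\cD$ by adding to $\TL$ two generators $S_+$, $S_-$ with $(d+2)N-2$ legs, subject to a short list of linear and quadratic relations. Our main result is the following.

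\begin{theorem}\label{T:main}
 There is an isomorphism of monoidal linear categories
 \[
  \Phi : \cD \to \cC.
 \]
 Every $\cD(m,m')$ is a free $R$-module, with an explicit basis of diagrams indexed by the admissible words of length $m+m'$ of Definition~\ref{D:admissible}.
\end{theorem}

It follows that the two earlier lists of relations are complete. In the odd case, no new relation is needed after all.

\begin{theorem}\label{T:odd}
 The kernel of the functor $F_{\tTL}$ of \cite{BDM} is non-zero. As a tensor ideal, it is generated by the two relations~\eqref{E:duality}, which are among those listed in \cite[Lemma~7.1]{BDM}.
\end{theorem}

\begin{theorem}\label{T:even}
 For every $N \geqs 2$, the generators and relations of \cite[Theorem~3.1]{M18} form a complete presentation of the planar algebra of the restricted quantum group at $q = e^{\pi i/N}$.
\end{theorem}

A planar presentation does not automatically present the endomorphism algebras, because a computation on $m$ strands may pass through more than $m$ strands. Our last result deals with this.

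\begin{theorem}\label{T:centralizer}
 Let $d=2$ and $m \geqs 2N-1$. The associative algebra $\cC(m,m)$ is generated by the Temperley--Lieb algebra and two elements $\gamma_+$, $\gamma_-$ acting on the first $2N-1$ strands. Equations~\eqref{E:W1} to~\eqref{E:W5} are defining relations.
\end{theorem}

This proves the conjecture of \cite{GST} for all $N$ and supplies the defining relations. It also covers roots of unity of odd order: an endomorphism shifts weights by even integers, so $\cC(m,m)$ does not depend on $d$ when $N$ is odd and $q^N=1$.

The proof of faithfulness combines two known ideas. One is Bigelow's jellyfish algorithm \cite{B10,BMPS}, applied to a presentation in the style of \cite{MPS}. The other is domination by finitely many objects, which is used in \cite[Proposition~6.1]{BDM} to prove fullness. The point is that their ranges match: the algorithm evaluates every diagram with fewer than $(d+2)N-2$ endpoints, and the objects below this bound dominate. Our bases extend the triangularity of Temperley--Lieb diagrams found in \cite{FK97}, and Theorem~\ref{T:centralizer} uses the tower argument of \cite{J83}. We do not claim that our relations are independent, and we do not treat higher rank.

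\subsection*{Structure of the paper}

In Section~\ref{S:small} we define $\cC$ and restrict the possible leading terms of its morphisms. In Section~\ref{S:TL} we collect what we need about $\TL$. In Section~\ref{S:extended} we define $\cD$ and $\Phi$, and in Section~\ref{S:proof} we prove Theorem~\ref{T:main}. Theorems~\ref{T:odd} and~\ref{T:even} are proved in Section~\ref{S:earlier}, and Theorem~\ref{T:centralizer} in Section~\ref{S:centralizer}. Explicit identities between tensors are checked in Appendix~\ref{A:computations}.

\section{Small quantum group}\label{S:small}

In this section we define the category $\cC$ and study its invariant vectors. We assume~\eqref{E:setting} throughout, and we set
\[
 n := (d+2)N-2, \qquad \kappa := q^N, \qquad \lambda := (-q)^N,
\]
so that $\kappa^2 = \lambda^2 = 1$.

Let $X$ be the free $R$-module with basis $a_0, a_1$ and action
\[
 Ka_0 = qa_0, \quad Ka_1 = q^{-1}a_1, \quad Ea_1 = a_0, \quad Fa_0 = a_1, \quad Ea_0 = Fa_1 = 0.
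\]
As in \cite{BDM}, we use the coproduct $\Delta(E) = E \otimes K + 1 \otimes E$, $\Delta(F) = K^{-1} \otimes F + F \otimes 1$, $\Delta(K) = K \otimes K$. The divided powers $E^{(i)} = E^i/[i]!$ and $F^{(i)} = F^i/[i]!$ act on $X^{\otimes m}$ by specialization from the ring of integral Laurent polynomials, and
\begin{align*}
 \Delta(E^{(i)}) &= \sum_{k=0}^i q^{k(i-k)} E^{(i-k)} \otimes E^{(k)}K^{i-k}, \\
 \Delta(F^{(i)}) &= \sum_{k=0}^i q^{k(i-k)} F^{(k)}K^{k-i} \otimes F^{(i-k)}.
\end{align*}
In particular, for $v = a_0 \otimes x + a_1 \otimes y$ and $i>0$ we have
\begin{align}
 E^{(i)}v &= a_0 \otimes \bigl( E^{(i)}x + q^{i-1}E^{(i-1)}Ky \bigr) + a_1 \otimes E^{(i)}y, \label{E:E} \\
 F^{(i)}v &= q^{-i} a_0 \otimes F^{(i)}x + a_1 \otimes \bigl( F^{(i-1)}x + q^iF^{(i)}y \bigr). \label{E:F}
\end{align}
The module $X^{\otimes m}$ has a basis $a_w = a_{w_1} \otimes \cdots \otimes a_{w_m}$ indexed by words $w \in \{0,1\}^m$. The \textit{weight} of $a_w$ is the number of zeros of $w$ minus its number of ones. Reversing words and exchanging the two letters defines an involution $\tau$ of $X^{\otimes m}$, which exchanges $E^{(i)}$ and $F^{(i)}$.

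\begin{definition}
 The category $\cC$ has set of objects $\N$, and $\cC(m,m')$ consists of the linear maps $X^{\otimes m} \to X^{\otimes m'}$ that commute with $E^{(i)}$ and $F^{(i)}$ for $0<i<N$ and preserve weights modulo $dN$.
\end{definition}

These maps commute with $K$, so $\cC$ is monoidal. We identify $\cC(0,m)$ with a submodule of $X^{\otimes m}$, which is spanned by weight vectors.

Let $\inv(w)$ be the number of pairs $s<t$ with $w_s=0$ and $w_t=1$. Summing over the words of length $m$ with $j$ ones, we set
\[
 \omega_{m,j} := \sum_w q^{-\inv(w)} a_w, \qquad B(m,j) := \sum_w q^{-2\inv(w)} = q^{-j(m-j)} \qbin{m}{j}.
\]
Both vanish unless $0 \leqs j \leqs m$. Splitting a word after its $N$th letter, or after its first letter, and using~\eqref{E:setting}, we get
\begin{equation}\label{E:lucas}
 B(N+m,j) = B(m,j) + B(m,j-N), \qquad B(N-1,j) = (-1)^j q^{j(j+1)},
\end{equation}
the latter for $0 \leqs j < N$. Hence $B(m,j)$ is a unit for $m \in \{N-1,2N-1\}$ and $0 \leqs j \leqs m$. The case $j=N-1$ also shows that $(-1)^N = -1$ in $R$ when $d=1$.

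Equation~\eqref{E:F} gives $\omega_{m,j} = F^{(j)}a_0^{\otimes m}$, so
\[
 F^{(i)}\omega_{m,j} = \qbin{i+j}{i} \omega_{m,i+j}, \qquad \tau\omega_{m,j} = \omega_{m,m-j}.
\]
By~\eqref{E:lucas}, this binomial coefficient vanishes if $0<i<N$ and $j \equiv -1$ modulo $N$. Therefore, for $k \geqs 0$, the vectors
\[
 \Omega_k^+ := \omega_{(k+2)N-2,\,N-1}, \qquad \Omega_k^- := \omega_{(k+2)N-2,\,(k+1)N-1},
\]
of weights $\pm kN$, are killed by $E^{(i)}$ and $F^{(i)}$ for $0<i<N$. In particular $\Omega_d^\pm \in \cC(0,n)$, and $\Omega_0 := \Omega_0^+ = \Omega_0^-$ belongs to $\cC(0,2N-2)$.

We use the morphisms $\cup \in \cC(0,2)$ and $\cap \in \cC(2,0)$ given by
\[
 \cup(1) = qa_{01} - a_{10}, \qquad \cap(a_{01}) = -1, \quad \cap(a_{10}) = q^{-1}, \quad \cap(a_{00}) = \cap(a_{11}) = 0.
\]
They commute with all divided powers. We write $\cup_j$ and $\cap_j$ for a cup or a cap in positions $j$, $j+1$, tensored with identities. Every $\cap_j$ kills every $\omega_{m,k}$.

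The \textit{leading word} of a non-zero vector is the lexicographically smallest word in its support. The vector is \textit{monic} if the corresponding coefficient is a unit.

\begin{lemma}\label{L:operations}
 The tensor product of two monic vectors is monic, and its leading word is the concatenation of theirs. The map $\cup_j$ inserts $01$ in the leading word. If the leading word has $10$ in positions $j$, $j+1$, then $\cap_j$ deletes this factor. Both maps multiply the leading coefficient by a unit.
\end{lemma}

\begin{proof}
 Only the claim about $\cap_j$ needs a comment. Let $v = \sum_w c_w a_w$ have leading word $w'10w''$. The coefficient of $x'x''$ in $\cap_j v$ is $q^{-1}c_{x'10x''} - c_{x'01x''}$. If $x'x'' \leqs w'w''$, the second term vanishes, and so does the first unless $x'x'' = w'w''$.
\end{proof}

The \textit{path} of a word of length $m$ is the sequence $h_0 = 0, h_1, \ldots, h_m$ of the weights of its prefixes. A \textit{Dyck word} is a word whose path is non-negative and ends at $0$. A \textit{wall} is an integer congruent to $-1$ modulo $N$.

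\begin{definition}\label{D:admissible}
 A word of length $m$ is \textit{admissible} if $h_m \in dN\Z$ and either its path visits no wall, or the first wall it visits is $N-1$ and the last one is $h_m+N-1$.
\end{definition}

\begin{lemma}\label{L:first_wall}
 Let $2 \leqs M \leqs \infty$, and let $v \neq 0$ be a weight vector killed by $E^{(i)}$ for $0<i<M$. Then the path of its leading word does not visit $-1$ before visiting $M-1$. In particular, for $M = \infty$ the path is non-negative.
\end{lemma}

\begin{proof}
 Let $v_s \neq 0$ be the coefficient in $v$ of the first $s$ letters of the leading word. We claim that $E^{(i)}v_s = 0$ for $h_s<i<M$, provided $0 \leqs h_t \leqs M-2$ for all $t<s$. This proves the lemma, since for $h_s=-1$ it would give $v_s=0$.

 The claim holds for $s=0$. Assume it for $s$, suppose $0 \leqs h_s \leqs M-2$, and write $v_s = a_0 \otimes x + a_1 \otimes y$. By~\eqref{E:E}, for $h_s<i<M$ we have $E^{(i)}y=0$, and $E^{(i)}x$ is a unit multiple of $E^{(i-1)}y$. If $x \neq 0$, then $v_{s+1}=x$ and $h_{s+1}=h_s+1$, and the claim follows. If $x=0$, then $v_{s+1}=y$ and $h_{s+1}=h_s-1$, and the value $i=h_s+1$ gives the missing equation $E^{(h_s)}y=0$.
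\end{proof}

\begin{proposition}\label{P:leading}
 The leading word of every non-zero $v \in \cC(0,m)$ is admissible.
\end{proposition}

\begin{proof}
 We may assume that $v$ is a weight vector. Its leading word $w$ has $h_m \in dN\Z$. If the path visits a wall, the first one is $N-1$ by Lemma~\ref{L:first_wall}, and the last one is $h_m+N-1$ or $h_m-1$.

 Suppose it is $h_m-1$. Then $w = w'0y$, where $y$ is a Dyck word whose path stays in $[0,N-2]$. The coefficient of $a_{w'}$ in $v$ has leading word $0y$. It is killed by $F^{(i)}$ for $0<i<N$, by~\eqref{E:F} applied once for each letter of $w'$. Deleting factors $10$ by means of caps, we obtain from Lemma~\ref{L:operations} a vector $v'$ with the same property and with leading word $0^{h+1}1^h$, where $h \leqs N-2$. Its words have fewer than $N$ zeros, so $F^{(i)}v'=0$ for $i \geqs N$ too. Then $\tau v'$ has weight $-1$ and is killed by all $E^{(i)}$ with $i>0$, contradicting Lemma~\ref{L:first_wall}.
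\end{proof}

\section{Temperley--Lieb category}\label{S:TL}

In this section we fix our diagrammatic notation and construct the two idempotents that we need. The category $\TL$ has set of objects $\N$. The module $\TL(m,m')$ is free on planar tangles without loops, and loops are evaluated to $-[2]$. We write $\TL(m) := \TL(m,m)$ and $e_j := \cup_j\cap_j$. The cup and cap of Section~\ref{S:small} define a monoidal functor $\TL \to \cC$.

The following notation makes sense in every monoidal category receiving a functor from $\TL$, including that of all linear maps between the $X^{\otimes m}$. Let $\cup^{(c)}$ and $\cap^{(c)}$ denote $c$ nested cups and caps. The \textit{bent form} of $x : m \to m'$ is
\[
 \hat x := (x \otimes \id_m)\cup^{(m)} : 0 \to m'+m,
\]
and $x \mapsto \hat x$ is a bijection. For $y : 0 \to m$ and $z : 0 \to m'$ we set
\begin{gather*}
 y \star_c z := (\id_{m-c} \otimes \cap^{(c)} \otimes \id_{m'-c})(y \otimes z), \\
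 \cup_0 y := (\id_1 \otimes y \otimes \id_1)\cup, \qquad \rho y := \cap_{m+1}\cup_0 y.
\end{gather*}
Thus $\star_c$ joins the last $c$ legs of $y$ to the first $c$ legs of $z$, and the invertible operator $\rho$ rotates the last leg to the first position. The bent form of a composite $xx'$ through the object $c$ is $\hat x \star_c \hat x'$. Applying a cap to $y \star_c z$ gives $y \star_{c+1} z$. Finally, $(x \star_b y) \star_c z = x \star_b (y \star_c z)$ whenever $y$ has at least $b+c$ legs.

\begin{lemma}\label{L:TL}
 The functor $\TL \to \cC$ is faithful. Its image contains every vector of weight $0$ killed by all $E^{(i)}$ with $i>0$. Moreover, $\cC(0,m) = \TL(0,m)$ for $m<n$.
\end{lemma}

\begin{proof}
 The tangles in $\TL(0,m)$ are in bijection with the Dyck words of length $m$. By Lemma~\ref{L:operations}, each is sent to a monic vector with the corresponding leading word. This proves faithfulness. For the other two claims it is enough, by induction on the leading word, to see that this word is a Dyck word. In the first case we use Lemma~\ref{L:first_wall}. In the second we use Proposition~\ref{P:leading}: an admissible word with $h_m \neq 0$ has length at least $(N-1)+dN+(N-1) = n$, and one with $h_m=0$ which is not a Dyck word visits $N-1$, $-1$, $N-1$ in this order, so it has length at least $4N-2 \geqs n$.
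\end{proof}

\begin{lemma}\label{L:JW}
 For $m \in \{N-1,2N-1\}$ there is an idempotent $f_m \in \TL(m)$ such that $\cap_jf_m = 0$ and $f_m\cup_j = 0$ for all $j$, and such that the identity tangle has coefficient $1$ in $f_m$. Its image in $X^{\otimes m}$ is free of rank $m+1$.
\end{lemma}

\begin{proof}
 Let $Y$ be the sum of the images of the $\cup_j$ in $X^{\otimes m}$. The quotient $X^{\otimes m}/Y$ is free on the classes of the words $1^j0^{m-j}$, and a word $w$ with $j$ ones is congruent to $q^{-\inv(w)}$ times this word. So $\omega_{m,j}$ is congruent to $B(m,j)$ times it, and $B(m,j)$ is a unit. Hence the span of the $\omega_{m,j}$ is a complement of $Y$. Both submodules are graded by weight and stable under all divided powers. By Lemma~\ref{L:TL}, the projection along $Y$ is therefore an element $f_m$ of $\TL(m)$. The coefficient of the identity is read off from $f_m(a_0^{\otimes m}) = a_0^{\otimes m}$.
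\end{proof}

These are the Jones--Wenzl idempotents. They satisfy $f_mx=x$ whenever $x$ is killed by all caps, and $xf_m=x$ whenever $x$ kills all cups. We abbreviate
\[
 f := f_{2N-1}, \qquad \eta := \hat f_{N-1} \in \TL(0,2N-2).
\]

Up to a scalar, the crossing of a strand over $m$ others is the invertible element
\[
 \sigma_m := (1+q^{-1}e_m) \cdots (1+q^{-1}e_1) \in \TL(m+1).
\]
We say that $x : m \to m'$ \textit{slides with factor} $c \in R^\times$ if
\[
 \sigma_{m'}(\id_1 \otimes x) = c\,(x \otimes \id_1)\sigma_m.
\]
Expanding $\sigma_2$ shows that $\cup$ and $\cap$ slide with factors $q^{-1}$ and $q$. Composites and tensor products of sliding morphisms slide, and the factors multiply.

\section{Extended Temperley--Lieb category}\label{S:extended}

In this section we state our presentation and define the functor $\Phi$.

\begin{definition}\label{D:extended}
 The category $\cD$ is the strict monoidal $R$-linear category obtained from $\TL$ by adjoining two morphisms $S_+, S_- : 0 \to n$, subject to
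 \begin{equation}\label{E:caps}
  \cap_j S_\pm = 0 \qquad (1 \leqs j < n)
 \end{equation}
 and to the following relations. If $d=1$, so that $n=3N-2$, we impose
 \begin{gather}
  \rho S_\pm = -S_\pm, \label{E:O1} \\
  S_\pm \star_N S_\pm = 0, \qquad S_- \star_N S_+ = -\,S_+ \star_N S_- = \eta \otimes \eta, \label{E:O2} \\
  S_+ \star_{N-1} S_- - S_- \star_{N-1} S_+ = \hat f. \label{E:O3}
 \end{gather}
 If $d=2$, so that $n=4N-2$, we impose
 \begin{gather}
  \sigma_n(\id_1 \otimes S_\pm) = q^{1-N} S_\pm \otimes \id_1, \label{E:V1} \\
  S_- \star_{2N} S_+ = \eta \otimes \eta, \label{E:V2} \\
  S_\pm \star_{2N-1} S_\pm = 0, \qquad S_+ \star_{2N-1} S_- + S_- \star_{2N-1} S_+ = \lambda \hat f. \label{E:V3}
 \end{gather}
\end{definition}

For $d=2$, let $\gamma_\pm \in \cD(2N-1,2N-1)$ be the morphisms with bent forms $S_\pm$. Then $f\gamma_\pm = \gamma_\pm = \gamma_\pm f$, and~\eqref{E:V3} reads
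\begin{equation}\label{E:matrix}
 \gamma_\pm^2 = 0, \qquad \gamma_+\gamma_- + \gamma_-\gamma_+ = \lambda f.
\end{equation}
For the restricted quantum group, these equations are known from \cite{GST,M18}. They imply $\gamma_\pm\gamma_\mp\gamma_\pm = \lambda\gamma_\pm$. Equation~\eqref{E:V1} implies that $\gamma_\pm$ slides with factor $q^{1-N}q^{2N-1} = \kappa$.

\begin{lemma}\label{L:functor}
 The functor $\TL \to \cC$ extends to a monoidal linear functor $\Phi : \cD \to \cC$ with $\Phi(S_\pm) = \Omega_d^\pm$.
\end{lemma}

\begin{proof}
 We have already observed~\eqref{E:caps}. Let $d=1$, so that $\kappa=1$ and $(-1)^N=-1$. Then~\eqref{E:O1} is~\eqref{E:rotation}, equation~\eqref{E:O2} follows from~\eqref{E:join} and~\eqref{E:eta}, and~\eqref{E:O3} is~\eqref{E:f}.

 Let $d=2$. The operator $1+q^{-1}e_1$ fixes $a_{00}$ and sends $a_{01}$ to $q^{-1}a_{10}$. Hence $\sigma_n(a_0 \otimes v) = q^{-j}v \otimes a_0$ if the words of $v$ have $j$ ones. For $v = \Omega_2^\pm$ we have $j \equiv N-1$ modulo $2N$, so the two sides of~\eqref{E:V1} agree on $a_0$. They commute with $F$, so they agree on $a_1$. Next, \eqref{E:join} gives $\Omega_2^\pm \star_N \Omega_2^\pm = 0$ and, for $c \geqs 0$,
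 \[
  \Omega_2^+ \star_{N+c} \Omega_2^- = (-1)^N\, \Omega_1^+ \star_c \Omega_1^-, \qquad \Omega_2^- \star_{N+c} \Omega_2^+ = \kappa\, \Omega_1^- \star_c \Omega_1^+.
 \]
 For $c=N$ we obtain~\eqref{E:V2} from~\eqref{E:join} and~\eqref{E:eta}. For $c=N-1$ we obtain~\eqref{E:V3} from~\eqref{E:f}.
\end{proof}

In particular, $\TL$ embeds in $\cD$.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In this section we prove our main result in three steps. We evaluate diagrams with few endpoints, we show that small objects dominate $\cD$, and we construct the basis.

\begin{lemma}\label{L:jellyfish}
 Let $c := \lceil n/2 \rceil$. There is a submodule $\cS \subset \cD(0,n)$ containing $S_\pm$ such that, for all $S,S' \in \cS$:
 \begin{enumerate}
  \item $\cap_jS$ belongs to $\TL$ for $1 \leqs j < n$;
  \item $S \otimes \id_1$ is a sum of morphisms $t(\id_1 \otimes S'')$ with $t \in \TL(n+1)$ and $S'' \in \cS$;
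  \item $S \star_c S'$ belongs to $\cS$ or to $\TL$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 If $d=2$, then $c=2N-1$. Let $\cS$ be spanned by the bent forms of $\gamma_\pm$ and $\gamma_\pm\gamma_\mp$. These four elements slide, which gives (2), and~\eqref{E:matrix} gives (3). The only caps that do not vanish by~\eqref{E:caps} produce $S_\pm \star_{2N} S_\mp$. These lie in $\TL$ by~\eqref{E:V2} and~\eqref{E:V3}, which gives (1).

 If $d=1$, let $\cS$ be spanned by $S_\pm$. Then (1) is~\eqref{E:caps}, and (3) follows from~\eqref{E:O2} because $c \geqs N$. To prove (2), let $S = S_\pm$. Using~\eqref{E:O3}, then~\eqref{E:O2}, and then $S \star_{N-1} \eta = S$, we get
 \begin{align*}
  \hat f \star_{2N-2} S &= S_+ \star_{N-1} (S_- \star_{2N-2} S) - S_- \star_{N-1} (S_+ \star_{2N-2} S) \\
  &= S \star_{N-1} (\eta \star_{N-2} \eta) = S \star_{N-2} \eta.
 \end{align*}
 Expand $f$ and $f_{N-1}$ in tangles, and discard those that put a cap on $S$. The left-hand side becomes a linear combination of the $\cup_jS$ with $1 \leqs j \leqs 2N-1$. The right-hand side becomes a linear combination of the $\cup_jS$ with $2N+1 \leqs j \leqs n+1$. In it, $\cup_{2N+1}S$ comes from the identity tangle only, and so has coefficient $1$.

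 By~\eqref{E:O1} we have $\rho(\cup_jS) = \pm\cup_{j+1}S$, with indices taken modulo $n+2 = 3N$. Applying $\rho^{N-1}$ to our relation thus expresses $\cup_0S$ as a linear combination of $\cup_1S, \ldots, \cup_{n+1}S$. Since $S \otimes \id_1 = \cap_1(\id_1 \otimes \cup_0S)$, this proves (2).
\end{proof}

\begin{proposition}\label{P:evaluation}
 For $m<n$ we have $\cD(0,m) = \TL(0,m)$.
\end{proposition}

\begin{proof}
 Consider, for all $m$, the span of the morphisms
 \begin{equation}\label{E:normal}
  t\,(S_1 \otimes \cdots \otimes S_k), \qquad k \geqs 0, \quad S_1, \ldots, S_k \in \cS, \quad t \in \TL(kn,m).
 \end{equation}
 These spans contain $\id_0$ and are stable under cups and caps. They are also stable under $\id_a \otimes S \otimes \id_b$ for $S \in \cS$. Indeed, by repeated use of (2), this morphism is a sum of terms $t(\id_{a+b} \otimes S')$, and $(\id_{a+b} \otimes S')y = y \otimes S'$. So the morphisms~\eqref{E:normal} span $\cD(0,m)$.

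 Let $m<n$, let $k \geqs 1$, and let $t$ be a tangle. Its source is divided into $k$ blocks of $n$ points. If an arc has both ends in one block, then some arc joins two adjacent points of that block, and (1) lowers $k$. Assume there is no such arc. Then the arcs between two consecutive blocks are nested and join their nearest points. If there are at least $c$ of them, then (3) lowers $k$. It remains to rule out that every pair of consecutive blocks is joined by at most $c-1$ arcs.

 Suppose this happens. If an arc joins blocks $i$ and $j \geqs i+2$, choose one with $j-i$ minimal. By planarity and minimality, every arc leaving block $i+1$ ends in block $i$ or $i+2$. Then $n \leqs 2(c-1)$, which is false. So only consecutive blocks are joined. If $k=1$, all $n$ points of the block are joined to the target. If $k \geqs 2$, the first and the last block each send at least $n-c+1$ strands to the target, and $2(n-c+1) > n$. Both cases contradict $m<n$.
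\end{proof}

\begin{proposition}\label{P:domination}
 For every $m$, the identity of $m \in \cD$ is a finite sum of morphisms factoring through objects smaller than $n$.
\end{proposition}

\begin{proof}
 Let $\cI_m \subset \cD(m,m)$ be the ideal spanned by the morphisms factoring through objects smaller than $m$. It contains every tangle other than the identity. It suffices to prove $\id_n \in \cI_n$, since then $\id_m \in \cI_m$ for all $m \geqs n$, and we conclude by induction.

 If $d=1$, equation~\eqref{E:O3} writes $f$ as a difference of two morphisms factoring through $N-1$. Hence $\id_{2N-1} \in \cI_{2N-1}$, and $2N-1 \leqs n$.

 If $d=2$, we work in the algebra $\cD(n,n)/\cI_n$. There, all translates of $f$ and of $\sigma_{2N-1}$ are equal to $1$. Since $\gamma_\pm$ slides, all its translates agree up to powers of $\kappa$. As $n = 2(2N-1)$, the leftmost translate of $\gamma_+$ commutes with the rightmost translate of $\gamma_-$. So the classes of the leftmost translates commute, and~\eqref{E:matrix} gives
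 \[
  \lambda\gamma_+ = \gamma_+\gamma_-\gamma_+ = \gamma_+^2\gamma_- = 0, \qquad \lambda = \gamma_+\gamma_- + \gamma_-\gamma_+ = 0.
 \]
 Since $\lambda$ is a unit, the quotient is zero.
\end{proof}

We turn to the basis. Let $S_\pm^k$ denote the product of $k$ copies of $S_\pm$ for the operation $\star_{N-1}$. The \textit{cores} are the following diagrams, where $k,l \geqs 1$ and $0 \leqs c < dN$. By Lemma~\ref{L:operations}, their images under $\Phi$ are monic, with the indicated leading words.
\[
 \begin{array}{c|c}
  \text{core} & \text{leading word} \\ \hline
  \id_0 & \text{empty} \\
  S_-^k & 0^{N-1}\,1^{kdN+N-1} \\
  S_+^l & 0^{ldN+N-1}\,1^{N-1} \\
  S_-^k \star_c S_+^l & 0^{N-1}\,1^{kdN+N-1-c}\,0^{ldN+N-1-c}\,1^{N-1}
 \end{array}
\]
We call a factor $01$ of an admissible word \textit{removable} if its deletion leaves an admissible word.

\begin{lemma}\label{L:cores}
 An admissible word without removable factors is the leading word of exactly one core.
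\end{lemma}

\begin{proof}
 A factor $01$ is a peak of the path, and deleting it preserves the final height $h_m$. The deletion can affect the first or the last wall visited only if the peak is the first or the last visit to a wall. If it is the only such visit, the result is admissible. So a peak which is not removable is of one of two kinds. Either it is the first visit to a wall, and the next wall visited is $-1$, or it is the last visit to a wall, and the previous wall visited is $h_m-1$.

 A non-empty admissible word starts with $0$ and ends with $1$. If it has no removable factor, it thus has one or two peaks. With one peak, it is $0^{N-1}1^b$ or $0^b1^{N-1}$, where $b \geqs N$ and $b \equiv N-1$ modulo $dN$. With two peaks, it is $0^{N-1}1^b0^a1^{N-1}$, where $a,b \geqs N$ and $a \equiv b$ modulo $dN$. Each of these words occurs once in the table.
\end{proof}

For every admissible word $w$ of length $m$ we define a diagram $D_w \in \cD(0,m)$ recursively. If $w$ has no removable factor, $D_w$ is the corresponding core. Otherwise $D_w := \cup_jD_{w'}$, where $w'$ is obtained by deleting the leftmost removable factor, found in positions $j$, $j+1$.

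\begin{proof}[Proof of Theorem~\ref{T:main}]
 By bending, it is enough to consider morphisms with source $0$. By Lemma~\ref{L:operations}, $\Phi(D_w)$ is monic with leading word $w$. These vectors are therefore linearly independent, and they span $\cC(0,m)$ by Proposition~\ref{P:leading} and induction on the leading word. So $\Phi$ is full.

 Let $y \in \cD(0,m)$ satisfy $\Phi(y)=0$. By Proposition~\ref{P:domination}, we can write $\id_m = \sum_a v_au_a$, where the target of each $u_a$ is smaller than $n$. By Proposition~\ref{P:evaluation}, $u_ay$ belongs to $\TL$. It is killed by $\Phi$, so it vanishes by Lemma~\ref{L:TL}. Hence $y = \sum_a v_au_ay = 0$. Thus $\Phi$ is faithful, and the $D_w$ form a basis of $\cD(0,m)$.
\end{proof}

\section{Earlier presentations}\label{S:earlier}

In this section we take $R=\C$ and deduce Theorems~\ref{T:odd} and~\ref{T:even}. Both proofs rest on the following observation. Let $\cE$ be a monoidal linear category generated by $\TL$ and two morphisms $S_\pm$, with a monoidal functor $\cE \to \cC$ extending that of $\TL$ and sending $S_\pm$ to $\Omega_d^\pm$. If the relations of Definition~\ref{D:extended} hold in $\cE$, then $\Phi$ factors through a full functor $\cD \to \cE$, so $\cE \to \cC$ is an isomorphism. Moreover, to check a relation whose right-hand side is in $\TL$, it is enough to show that its left-hand side is in $\TL$, by Lemmas~\ref{L:TL} and~\ref{L:functor}.

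Let first $q = e^{2\pi i/r}$ with $r \geqs 3$ odd, so that $(N,d) = (r,1)$. The monoidal category $\tTL$ of \cite[Definition~5.1]{BDM} is generated by $\TL$ and four morphisms
\[
 i^\pm = f\,i^\pm f_{r-1} : r-1 \to 2r-1, \qquad p^\pm = f_{r-1}\,p^\pm f : 2r-1 \to r-1.
\]
Its defining relations are homogeneous for the grading $\deg i^\pm = 1$, $\deg p^\pm = -1$. For all signs $\varepsilon, \varepsilon'$, they include
\begin{gather}
 (\id_{r-1} \otimes p^{\varepsilon'})(i^\varepsilon \otimes \id_{r-1}) = \delta_{\varepsilon,\varepsilon'}\, f_{r-1} \otimes f_{r-1}, \label{E:BDM1} \\
 i^+p^+ + i^-p^- = f, \label{E:BDM2} \\
 (\id_{2r-2} \otimes \cap)(i^\varepsilon \otimes \id_1) = -(\cap \otimes \id_{2r-2})(\id_1 \otimes i^\varepsilon). \label{E:BDM3}
\end{gather}
The functor $F_{\tTL}$ sends the generators to maps which are homogeneous for the weight, normalized by
\[
 i^+(a_0^{\otimes r-1}) = a_0^{\otimes 2r-1}, \qquad i^-(a_1^{\otimes r-1}) = [r-1]!\,a_1^{\otimes 2r-1}, \qquad p^\pm i^\pm = f_{r-1}.
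\]
By Theorem~\ref{T:main}, the vectors $\Omega_1^\pm$ span $\cC(0,3r-2)$. Comparing one coefficient, we see that $\hat\imath^+$, $\hat\imath^-$, $\hat p^+$, $\hat p^-$ are sent to $\Omega_1^+$, $[r-1]!\,\Omega_1^-$, $\Omega_1^-$, $-\Omega_1^+/[r-1]!$ respectively. So the relations
\begin{equation}\label{E:duality}
 \hat\imath^+ = -[r-1]!\,\hat p^-, \qquad \hat\imath^- = [r-1]!\,\hat p^+
\end{equation}
hold in $\cC$. They are the bent form of the first equation of \cite[Lemma~7.1]{BDM}.

\begin{proof}[Proof of Theorem~\ref{T:odd}]
 Let $\cE$ be the quotient of $\tTL$ by~\eqref{E:duality}. It is generated by $\TL$, $S_+ := \hat\imath^+$ and $S_- := \hat p^+$. The bent form of~\eqref{E:BDM3} is~\eqref{E:O1}. Together with $\cap_1S_\pm=0$, it implies~\eqref{E:caps}. The bent form of~\eqref{E:BDM2} is~\eqref{E:O3}. Finally, the left-hand side of~\eqref{E:BDM1} consists of two generators joined along $r$ consecutive legs, and its bent form is a rotation of $\hat p^{\varepsilon'} \star_r \rho^{1-r}\hat\imath^\varepsilon$. By~\eqref{E:O1} and~\eqref{E:duality}, all four products $S_\varepsilon \star_r S_{\varepsilon'}$ thus belong to $\TL$, and~\eqref{E:O2} follows. Hence $\cE \to \cC$ is an isomorphism.

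 If~\eqref{E:duality} held in $\tTL$, the grading would force $i^+=0$, which is false in $\cC$. So the kernel is non-zero.
\end{proof}

Let now $q = e^{\pi i/N}$ and $d=2$. Moore's generators $\beta$ and $\alpha$ are non-zero multiples of $\gamma_+$ and $\gamma_-$, and we rescale them accordingly. As he notes, his cups and caps satisfy the zigzag identities only up to sign, so we write his relations in our normalization. Equations (1) and (7)--(16) of \cite[Theorem~3.1]{M18} then give~\eqref{E:caps}, \eqref{E:V3}, and
\begin{equation}\label{E:Moore}
 \rho S = S, \qquad \sum_{j=0}^{n+1} q^{-j} \cup_jS = 0, \qquad \sum_{j=0}^{n+1} q^j \cup_jS = 0 \qquad (S = S_\pm).
\end{equation}
There is no ambiguity about the last two equations. Moore gives a two-dimensional space of relations $\sum_j c_j \cup_jS = 0$ for each generator, and applying caps shows that any such relation valid in $\cC$ satisfies $c_{j-1} - [2]c_j + c_{j+1} = 0$.

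\begin{proof}[Proof of Theorem~\ref{T:even}]
 Let $\cE$ be the category presented by Moore's relations. We must derive~\eqref{E:V1} and~\eqref{E:V2}. If $z : 0 \to m$ is killed by all caps, expanding $\sigma_m$ gives
 \[
  \sigma_m(\id_1 \otimes z) = \id_1 \otimes z + \sum_{j=1}^m q^{-j} \cup_j\cap_1(\id_1 \otimes z).
 \]
 Bending the source to the left, we see that $z$ slides with factor $c$ if and only if
 \begin{equation}\label{E:slide_expanded}
  \sum_{j=1}^{m+1} q^{-j} \cup_jz = cq^{-1} \cup_0z.
 \end{equation}
 So the second equation of~\eqref{E:Moore} says that $S_\pm$ slides with factor $-q = q^{1-N}$, which is~\eqref{E:V1}. The third one is the same statement with $q$ replaced by $q^{-1}$, including in the definition of $\sigma_m$.

 For $0 \leqs m \leqs 2N-2$, set
 \[
  z_m := S_- \star_{n-m} S_+ - S_+ \star_{n-m} S_- \in \cE(0,2m).
 \]
 Since $S_\pm$ is invariant under rotation, a half turn exchanges the two terms, so $\rho^mz_m = -z_m$. In particular $z_0=0$. Let $m \geqs 1$, and assume $z_{m-1}=0$. Then $z_m$ is killed by all caps, and it slides with factor $q^2q^{n-m} = q^{-m}$. Applying $\cap_{2m+1}$ to~\eqref{E:slide_expanded} gives
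 \[
  \bigl( q^{-2m} - [2]q^{-2m-1} \bigr) z_m = q^{-m-1}\rho z_m,
 \]
 that is, $\rho z_m = -q^{-m-1}z_m$. Replacing $q$ by $q^{-1}$, we also get $\rho z_m = -q^{m+1}z_m$. Hence $z_m=0$ unless $m=N-1$. In that case $\rho z_m = z_m$, so $z_m = \rho^mz_m = -z_m$ vanishes as well.

 From $z_{2N-2}=0$ and~\eqref{E:V3} we get $2\,S_- \star_{2N} S_+ = \lambda\cap_{2N-1}\hat f$. This lies in $\TL$, so~\eqref{E:V2} holds.
\end{proof}

\section{Centralizer algebras}\label{S:centralizer}

In this section we prove Theorem~\ref{T:centralizer}. The ring $R$ is again arbitrary, and $d=2$. We let endomorphisms of smaller objects act on the leftmost strands. Let $\Theta \in \TL(2N-2)$ be the element with bent form $\eta \otimes \eta$, and set
\[
 b := (\sigma_{2N-1} \otimes \id_{N-1})(\id_1 \otimes \sigma_{2N-1} \otimes \id_{N-2}) \cdots (\id_{N-1} \otimes \sigma_{2N-1}) \in \TL(3N-1).
\]

\begin{definition}
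 For $m \geqs 2N-1$, let $W_m$ be the algebra obtained from $\TL(m)$ by adjoining two elements $\gamma_\pm$, subject to those of the following relations that fit on $m$ strands:
 \begin{gather}
  e_i\gamma_\pm = \gamma_\pm e_i = 0 \quad (i \leqs 2N-2), \qquad e_i\gamma_\pm = \gamma_\pm e_i \quad (i \geqs 2N), \label{E:W1} \\
  \gamma_\pm^2 = 0, \qquad \gamma_+\gamma_- + \gamma_-\gamma_+ = \lambda f, \label{E:W2} \\
  e_{2N-1}\gamma_\pm e_{2N-1} = 0, \qquad e_{2N-1}\gamma_-\gamma_+e_{2N-1} = \Theta e_{2N-1}, \label{E:W3} \\
  \gamma_\pm t f = f t \gamma_\pm \quad \text{for every tangle } t \in \TL(k), \ 2N \leqs k \leqs 3N-2, \label{E:W4} \\
  \gamma_+ b^{-1} \gamma_- b\, \gamma_+ = 0. \label{E:W5}
 \end{gather}
 We also set $W_{2N-2} := \TL(2N-2)$.
\end{definition}

For $0 \leqs j \leqs 2N-1$, let $U_j := \id_{2N-1-j} \otimes \cup^{(j)}\cap^{(j)}$. If $x$ and $y$ are endomorphisms of $2N-1$, then
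\begin{equation}\label{E:U}
 \widehat{xU_jy} = \hat x \star_{2N-1-j} \hat y.
\end{equation}

\begin{lemma}
 Equations~\eqref{E:W1} to~\eqref{E:W5} hold in $\cC(m,m)$.
\end{lemma}

\begin{proof}
 The first three follow from~\eqref{E:caps}, \eqref{E:matrix} and~\eqref{E:V2}.

 For~\eqref{E:W4}, both sides vanish if $t$ has an arc with both ends among the first $2N-1$ points of the source, or of the target. Otherwise, the first $2N-1-j$ strands of $t$ are vertical, for some $j$, and the other $2j$ points of these two groups are joined to points further right. Thus $j \leqs k-(2N-1) \leqs N-1$, and by isotopy
 \[
  t = (\id_{2N-1} \otimes t')(U_j \otimes \id_l)(\id_{2N-1} \otimes t'')
 \]
 for some $l$ and some tangles $t'$, $t''$. It remains to see that $\gamma_\pm U_jf = fU_j\gamma_\pm$. As $2N-1-j \geqs N$, this follows from~\eqref{E:U} by applying caps to~\eqref{E:commute}.

 For~\eqref{E:W5}, sliding gives $b^{-1}\gamma_-b = \kappa^N\,\id_N \otimes \gamma_-$. So the two copies of $\gamma_+$ are joined directly along their first $N$ strands, and $\Omega_2^+ \star_N \Omega_2^+ = 0$ by~\eqref{E:join}.
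\end{proof}

\begin{lemma}\label{L:tower}
 For $m \geqs 2N$ we have $W_me_{m-1} = W_{m-1}e_{m-1}$ and $e_{m-1}W_m = e_{m-1}W_{m-1}$, where $W_k$ stands for its image in $W_m$.
\end{lemma}

\begin{proof}
 Note that $e_{m-1}$ commutes with $W_{m-2}$. The statement follows from the two formulas
 \[
  e_{m-1}W_{m-1}e_{m-1} \subset W_{m-2}e_{m-1}, \qquad W_m = W_{m-1} + W_{m-1}e_{m-1}W_{m-1}.
 \]
 The first implies the second, because it shows that the right-hand side of the second is a subalgebra. The second formula for $m$ implies the first for $m+1$, because $e_me_{m-1}e_m = e_m$. Finally, the first formula for $m=2N$ follows from~\eqref{E:W3}, since $W_{2N-1}$ is spanned by $\TL(2N-1)$, $\gamma_\pm$ and $\gamma_-\gamma_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:centralizer}]
 We prove by induction on $m$ that $W_m \to \cC(m,m)$ is bijective. For $m=2N-2$ this is Lemma~\ref{L:TL}. Let $m \geqs 2N-1$, let $L$ be the kernel, and let $J \subset W_m$ be the ideal generated by the $e_i$. It is generated by $e_{m-1}$ alone, and it contains $1-f$.

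 We claim that $LJ = JL = 0$. If $m=2N-1$, then $J \subset \TL(m)$ by~\eqref{E:W1}, so $L \cap J = 0$. If $m \geqs 2N$ and $y \in L$, Lemma~\ref{L:tower} gives $ye_{m-1} = xe_{m-1}$ with $x \in W_{m-1}$. Then $(x \otimes \id_1)\cup_{m-1} = 0$ in $\cC$, because $\cap_{m-1}$ is surjective. By unbending and induction, $x=0$. So $Le_{m-1}=0$, and likewise $e_{m-1}L=0$. This proves the claim, and it follows that $L = fLf$.

 If $m \geqs 3N-1$, then $b=f=1$ in $W_m/J$, and~\eqref{E:W5} becomes $\gamma_+\gamma_-\gamma_+=0$. By~\eqref{E:W2} this forces $W_m/J=0$, so $L = LJ = 0$.

 If $m \leqs 3N-2$, the algebra $fW_mf$ is generated by $A := f\,\TL(m)f$ and $\gamma_\pm$. These commute by~\eqref{E:W4}, and $\gamma_+$, $\lambda\gamma_-$ and their two products are matrix units by~\eqref{E:W2}. So $fW_mf$ is a quotient of the matrix algebra $M_2(A)$. The kernel of $M_2(A) \to \cC(m,m)$ is an ideal, hence equal to $M_2(I)$ for an ideal $I$ of $A$. By Lemma~\ref{L:TL} we have $I=0$, so again $L=0$.

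 We turn to surjectivity. By bending one strand, every morphism factoring through $m-2$ has the form $xe_{m-1}y$ with $x,y \in \cC(m-1,m-1)$. So it belongs to the image of $W_m$, by induction. If $m \geqs 3N-1$, such morphisms span $\cC(m,m)$, because $J=W_m$.

 Let $m \leqs 3N-2$, and consider an endomorphism whose bent form is a basis element $D_w$. If $D_w = \cup_jD_{w'}$, this endomorphism factors through $m-2$ when $j \neq m$, and it belongs to $\cC(m-1,m-1)$ when $j=m$. Otherwise $D_w$ is a core with $2m \leqs 6N-4$ legs, so it is $S_\pm$ or $S_- \star_c S_+$. By~\eqref{E:U}, the endomorphism is then $\gamma_\pm$ or $\gamma_-U_{2N-1-c}\gamma_+$. In each case it lies in the image of $W_m$.
\end{proof}

\appendix

\section{Computations}\label{A:computations}

In this appendix we check the identities used in Sections~\ref{S:extended} and~\ref{S:centralizer}. They take place in tensor powers of $X$, and they rely only on Sections~\ref{S:small} and~\ref{S:TL}.

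\begin{lemma}
 If $\kappa=1$, then
 \begin{equation}\label{E:rotation}
  \rho\,\Omega_1^\pm = -\Omega_1^\pm.
 \end{equation}
\end{lemma}

\begin{proof}
 We have $\rho\,a_{w0} = -qa_{0w}$ and $\rho\,a_{w1} = -q^{-1}a_{1w}$. Hence $\rho\,\omega_{m,j}$ is obtained from $\omega_{m,j}$ by multiplying the words starting with $0$ by $-q^{j+1}$, and those starting with $1$ by $-q^{-(m-j+1)}$. For $\Omega_1^\pm$, both $j+1$ and $m-j+1$ are multiples of $N$.
\end{proof}

\begin{lemma}
 For all $k,l \geqs 1$ we have
 \begin{equation}\label{E:join}
  \begin{aligned}
   \Omega_k^\pm \star_N \Omega_l^\pm &= 0, \\
   \Omega_k^+ \star_N \Omega_l^- &= (-1)^N\,\Omega_{k-1}^+ \otimes \Omega_{l-1}^-, \\
   \Omega_k^- \star_N \Omega_l^+ &= \kappa\,\Omega_{k-1}^- \otimes \Omega_{l-1}^+.
  \end{aligned}
 \end{equation}
\end{lemma}

\begin{proof}
 Directly from the definitions,
 \begin{gather*}
  \omega_{m_1+m_2,j} = \sum_{j_1+j_2=j} q^{-(m_1-j_1)j_2}\,\omega_{m_1,j_1} \otimes \omega_{m_2,j_2}, \\
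  \cap^{(N)}(\omega_{N,j} \otimes \omega_{N,j'}) = \delta_{j+j',N}\,(-1)^{N-j}q^{-j}B(N,j).
 \end{gather*}
 By~\eqref{E:setting}, the last expression vanishes unless $j \in \{0,N\}$. Therefore
 \[
  \omega_{m,j} \star_N \omega_{m',j'} = (-1)^N \omega_{m-N,j} \otimes \omega_{m'-N,j'-N} + \kappa^{m-j+j'+1} \omega_{m-N,j-N} \otimes \omega_{m'-N,j'}.
 \]
 The words of $\Omega_k^+$ have only $N-1$ ones, and those of $\Omega_k^-$ have only $N-1$ zeros. So at most one term survives in each case, and we obtain~\eqref{E:join}.
\end{proof}

\begin{lemma}
 With $\theta := q^{-N(N-1)}$, which satisfies $\theta^2=1$, we have
 \begin{gather}
  \Omega_0 = \theta\eta, \label{E:eta} \\
  \kappa\,\Omega_1^+ \star_{N-1} \Omega_1^- + (-1)^N\,\Omega_1^- \star_{N-1} \Omega_1^+ = \hat f, \label{E:f} \\
  \Omega_2^\pm \star_N \hat f = \hat f \star_N \Omega_2^\pm. \label{E:commute}
 \end{gather}
\end{lemma}

\begin{proof}
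 By Lemma~\ref{L:TL}, $\Omega_0$ is the bent form of an element of $\TL(N-1)$. This element is killed by all caps, so it is a multiple of $f_{N-1}$. The word $0^{N-1}1^{N-1}$ has coefficient $q^{-(N-1)^2}$ in $\Omega_0$ and $q^{N-1}$ in $\eta$, which gives~\eqref{E:eta}.

 Let $\iota_\pm : X^{\otimes N-1} \to X^{\otimes 2N-1}$ and $\pi_\pm : X^{\otimes 2N-1} \to X^{\otimes N-1}$ be the linear maps with bent forms $\Omega_1^\pm$. They absorb $f_{N-1}$ and $f$, because caps kill $\Omega_1^\pm$. Applying $N-1$ more caps to~\eqref{E:join}, and using $\eta \star_{N-1} \eta = \eta$, we get
 \[
  \pi_\pm\iota_\pm = 0, \qquad \pi_+\iota_- = (-1)^Nf_{N-1}, \qquad \pi_-\iota_+ = \kappa f_{N-1}.
 \]
 So $P := \kappa\,\iota_+\pi_- + (-1)^N\iota_-\pi_+$ is an idempotent with $fP = P = Pf$, and its image is free of rank $2N$. The image of the idempotent $f-P$ is then projective of rank $0$. Hence $P=f$, which is~\eqref{E:f}.

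 Finally, substitute~\eqref{E:f} in both sides of~\eqref{E:commute} and use~\eqref{E:join}. We obtain
 \[
  \Omega_2^\pm \star_N \hat f = \Omega_1^\pm \otimes (\Omega_0 \star_{N-1} \Omega_1^\pm), \qquad \hat f \star_N \Omega_2^\pm = (\Omega_1^\pm \star_{N-1} \Omega_0) \otimes \Omega_1^\pm.
 \]
 By~\eqref{E:eta}, both are equal to $\theta\,\Omega_1^\pm \otimes \Omega_1^\pm$.
\end{proof}

\begin{thebibliography}{BMPS12}

\bibitem[B10]{B10}
S.~Bigelow, \textit{Skein theory for the $ADE$ planar algebras}, J. Pure Appl. Algebra \textbf{214} (2010), 658--666.

\bibitem[BMPS12]{BMPS}
S.~Bigelow, S.~Morrison, E.~Peters, N.~Snyder, \textit{Constructing the extended Haagerup planar algebra}, Acta Math. \textbf{209} (2012), 29--82.

\bibitem[BDM22]{BDM}
C.~Blanchet, M.~De Renzi, J.~Murakami, \textit{Diagrammatic construction of representations of small quantum $\fsl_2$}, Transform. Groups \textbf{27} (2022), 751--795; arXiv:1910.12427. Numbering follows the arXiv version.

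\bibitem[FK97]{FK97}
I.~Frenkel, M.~Khovanov, \textit{Canonical bases in tensor products and graphical calculus for $U_q(\fsl_2)$}, Duke Math. J. \textbf{87} (1997), 409--480.

\bibitem[GST12]{GST}
A.~M.~Gainutdinov, H.~Saleur, I.~Yu.~Tipunin, \textit{Lattice W-algebras and logarithmic CFTs}, arXiv:1212.1378.

\bibitem[J83]{J83}
V.~F.~R.~Jones, \textit{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[L90]{L90}
G.~Lusztig, \textit{Finite dimensional Hopf algebras arising from quantized universal enveloping algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 257--296.

\bibitem[M18]{M18}
S.~Moore, \textit{Non-semisimple planar algebras from the representation theory of $\bar U_q(\fsl_2)$}, arXiv:1703.00271, version of August 2018.

\bibitem[MPS10]{MPS}
S.~Morrison, E.~Peters, N.~Snyder, \textit{Skein theory for the $D_{2n}$ planar algebras}, J. Pure Appl. Algebra \textbf{214} (2010), 117--139.

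\end{thebibliography}

\end{document}
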